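# An Optimal Center-of-Mass Law for Pulses of the Zakharov–Kuznetsov Equation on a Finite Periodic Domain

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-dimensional Zakharov–Kuznetsov equation loses its longitudinal center-of-mass invariant on a doubly periodic domain. Sawado and Shimazaki restored it by subtracting the accumulated boundary flux. Their quantity depends on the history of the solution, and we show that its centroid velocity misses the speed of a perturbed pulse at first order in the perturbation. We construct a center of mass that depends only on the present state. We prove that it moves uniformly up to second order, with a velocity $V$ fixed by the momentum and the conserved line density. After any small perturbation of size $\varepsilon$ in the energy norm, the pulse stays within $C\big(\varepsilon\sqrt{\min(t,L_x)}+\varepsilon^2t\big)$ of uniform motion with velocity $V$. Here $2L_x$ is the longitudinal period, and $C$ is independent of time and of both periods. Neither term of this uniform bound can be improved, whatever function of the standard invariants is used as the velocity. Moreover, every large domain carries two exact traveling waves with equal invariants and different speeds, so no exact law of this kind exists.

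## I. Introduction

Conserved quantities predict part of the motion of a nonlinear dispersive wave without solving the equation. The center-of-mass law is the most direct example. For the Korteweg–de Vries (KdV) equation on the line [1] and the Zakharov–Kuznetsov (ZK) equation on the plane [2], the centroid of a decaying solution has a constant velocity, fixed by the mass $I_1$ and the momentum $I_2$. The localized pulses of the ZK equation [3], however, are usually computed on a periodic domain. There the coordinate $x$ is not single-valued, and radiation shed by a pulse returns to it repeatedly.

Sawado and Shimazaki [4] traced the resulting drift of the invariant $I_{4x}$ to a boundary flux. They subtracted its time integral to obtain a constant $I_{4x}^{\rm mod}$, and proposed the associated centroid as a description of the pulse motion. Shimazaki [5] then showed that $I_{4x}^{\rm mod}$ is not a function of the present state, and that the Galilean boost has no local Noether charge when $x$ is periodic. These works leave open how accurately the surviving invariants determine the motion of a pulse.

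On the plane, the pulse is orbitally stable [6] and asymptotically stable [7]. The orbital stability argument carries over to a large periodic domain, but it locates a pulse perturbed by $\varepsilon$ only to within $O(\varepsilon t)$. The asymptotic theory relies on the escape of radiation, which a periodic domain prevents.

Several ideas that we use come from earlier work. That the invariants govern the leading phase drift of a traveling wave is known in numerical analysis [8]. Testing a perturbation against an antiderivative of the scaling mode goes back to Refs. [9,10], and was used for ZK equations in Ref. [11]. Pilod and Valet [12] used a truncated transverse analogue. Our estimate of the radiation is a periodic form of Kato's smoothing identity [13] and of the monotonicity argument of Martel and Merle [14].

In this paper, we construct a center of mass $X[u]$ that involves neither a boundary nor a time integral. We prove that $X-Vt$ is conserved up to second order in $\varepsilon$, where $V$ is an explicit function of the invariants (Theorem 1). This gives

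$$
\big|\text{displacement of the pulse}-Vt\,\mathbf e_x\big|\le C\Big(\varepsilon\sqrt{\min(t,L_x)}+\varepsilon^2t\Big)
$$

uniformly in the size of the domain (Theorem 2). The corresponding error of the flux-corrected centroid can be of order $\varepsilon\sqrt{L_xL_y}\,t$. We also prove that both terms of our bound are optimal, and that an exact law is impossible even for nonlocal or discontinuous centers (Theorem 3 and its corollary).

Section II introduces the equation and its periodic pulse. Section III derives the new law, and Sec. IV applies it to the pulse motion and establishes its optimality. Section V is a summary. The longer calculations are in the appendices.

## II. Zakharov–Kuznetsov Equation

With the normalization of Ref. [4], the equation is

$$
u_t+\partial_x\big(6u^2+\nabla^2u\big)=0 \tag{1}
$$

on $D=[-L_x,L_x]\times[-L_y,L_y]$ with periodic boundary conditions. We consider smooth solutions, and all statements hold for $t\ge0$ as long as the solution exists. The line density, momentum and energy,

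$$
i_1(y)=\int u\,dx,\qquad I_2=\frac12\iint u^2,\qquad I_3=\iint\Big(\frac12|\nabla u|^2-2u^3\Big), \tag{2}
$$

are conserved. We call these *the invariants*. The mass $I_1=\int i_1\,dy$ and the transverse moment $I_{4y}=\int y\,i_1\,dy$ are determined by them.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(D)$, and $L=\min(L_x,L_y)$. The average $\bar f(y)=(2L_x)^{-1}\int f\,dx$ is regarded as a function on $D$. The positive constants $C,\kappa,\gamma,L_0,\varepsilon_0$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $L_x$, $L_y$, $\varepsilon$, time and the solution. "Even" means even in $x$ and in $y$. A smooth periodic function is *localized* if $|\partial^\alpha f|\le C_\alpha e^{-(|x|+|y|)/2}$ on $D$ for every $\alpha$.

Let $U_\infty$ be the positive decaying radial solution of $(1-\nabla^2)U_\infty=6U_\infty^2$ on $\mathbb R^2$, and let $\mathcal L_\infty=1-\nabla^2-12U_\infty$. We use three known facts [15,16]; see also [7].

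* $U_\infty$ and its derivatives are $O(e^{-|\mathbf r|})$, where $\mathbf r=(x,y)$.
* The kernel of $\mathcal L_\infty$ is spanned by $\partial_xU_\infty$ and $\partial_yU_\infty$. Hence $\mathcal L_\infty:H^2\to L^2$ is invertible on even functions.
* For $f\in H^1(\mathbb R^2)$, with products taken on the plane,

$$
\langle\mathcal L_\infty f,f\rangle\ge\kappa\|f\|_{H^1}^2-C\big(\langle f,U_\infty\rangle^2+|\langle f,\nabla U_\infty\rangle|^2\big). \tag{3}
$$

The pulse of speed $c$ is $cU_\infty(\sqrt c\,\mathbf r)$, and by scaling we work near $c=1$. Its mass $M$ is independent of $c$. Its $c$-derivative at $c=1$ is $Z_\infty=U_\infty+\frac12\mathbf r\cdot\nabla U_\infty$, and

$$
M=6\iint U_\infty^2,\qquad \mathcal L_\infty Z_\infty=-U_\infty,\qquad \iint Z_\infty U_\infty=\frac M{12}. \tag{4}
$$

The next two lemmas transfer this structure to $D$. They are proved in Appendix A.

**Lemma 1.** *For $L\ge L_0$ there are even localized functions $U$ and $Z$ on $D$ such that*

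$$
(1-\nabla^2)U=6U^2,\qquad \mathcal LZ=-U-12U\bar Z,\qquad \mathcal L:=1-\nabla^2-12U. \tag{5}
$$

*On even functions, $\mathcal L^{-1}:L^2\to H^2$ is uniformly bounded. Inequality (3) holds on $D$ with $\mathcal L,U$ in place of $\mathcal L_\infty,U_\infty$, and*

$$
\|U-U_\infty\|+\|\mathcal L^{-1}U+Z_\infty\|\lesssim e^{-\gamma L},\qquad \|Z+\mathcal L^{-1}U\|\lesssim L_x^{-1}. \tag{6}
$$

Thus $U(x-t,y)$ is an exact periodic pulse. From now on $L\ge L_0$, and we consider solutions with

$$
\inf_{\mathbf r_0}\|u(0)-U(\cdot-\mathbf r_0)\|_{H^1}\le\varepsilon\le\varepsilon_0 . \tag{7}
$$

No symmetry or decay is assumed for the perturbation.

**Lemma 2.** *Under (7) there are $C^1$ functions $a(t),b(t)$, determined modulo the periods by $u(t)$, such that*

$$
u(t,x+a,y+b)=U(x,y)+w(t,x,y),\qquad \langle w,U_x\rangle=\langle w,U_y\rangle=0, \tag{8}
$$

$$
\|w\|_{H^1}+|\dot a-1|+|\dot b|\lesssim\varepsilon . \tag{9}
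$$

We call $(a,b)$ the position of the pulse. The conditions in (8) are those of a least-squares fit of a translate of $U$ to $u$. Substitution into (1) gives

$$
w_t=\partial_x(\mathcal Lw-6w^2)+(\dot a-1)w_x+\dot b\,w_y+G,\qquad G:=(\dot a-1)U_x+\dot b\,U_y . \tag{10}
$$

## III. Error of the Flux-Corrected Law and Its Modification

### A. An Exact Example

Reference [4] starts from $I_{4x}=\iint xu-12tI_2$, whose time derivative is a boundary flux $\mathcal A(t)$. It defines $I_{4x}^{\rm mod}=I_{4x}-\int_0^t\mathcal A\,d\tau$ and $x_{\rm c}^{\rm mod}=(I_{4x}^{\rm mod}+12tI_2)/I_1$. Since $I_{4x}^{\rm mod}$ is constant by construction,

$$
x_{\rm c}^{\rm mod}(t)=x_{\rm c}^{\rm mod}(0)+\frac{12I_2}{I_1}\,t. \tag{11}
$$

We test this on the exact solution

$$
u=U\big(x-(1+12s)t,\,y\big)+s,\qquad s>0, \tag{12}
$$

for which $\varepsilon=s\sqrt{|D|}$ with $|D|=4L_xL_y$. Put $M_D=\iint U=6\|U\|^2$. Then $I_1=M_D+s|D|$ and $12I_2=(1+12s)M_D+6s^2|D|$, so that

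$$
\dot a-\frac{12I_2}{I_1}=\frac{s|D|(1+6s)}{M_D+s|D|}\sim\frac{\sqrt{|D|}}{M_D}\,\varepsilon\qquad(s\to0). \tag{13}
$$

The discrepancy is of first order and grows with the domain. Equation (11) correctly describes the transport of the total mass, but a weak background can carry much of that mass without moving with the pulse.

### B. Analytical Study of the Variation of the Pulse Position

We replace the weight $x$ by a periodic weight adapted to the pulse. Define

$$
\psi=\int_{-L_x}^xZ(x',y)\,dx'-x\bar Z(y),\qquad g=(1-\partial_y^2)\bar Z,\qquad p=\langle\psi_x,U\rangle . \tag{14}
$$

Since $\psi_x=Z-\bar Z$ has zero $x$-average, $\psi$ is smooth and periodic. It is also even in $y$. From (5) and $\mathcal L\bar Z=g-12U\bar Z$ we obtain

$$
\mathcal L\psi_x=-U-g(y). \tag{15}
$$

Both terms on the right are gradients of conserved quantities at $u=U$, namely of $I_2$ and of $\int g\,i_1\,dy$. This is the reason for the choice of $Z$.

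Localization gives, for each $\alpha$ and $j$,

$$
|\partial^\alpha\psi_x|\lesssim\big(e^{-|x|/2}+L_x^{-1}\big)e^{-|y|/2},\qquad
|\partial_y^j\psi|\lesssim e^{-|y|/2}\times\begin{cases}e^{-|x|/2}+|x|/L_x,&x\le0,\\ 1,&x\ge0.\end{cases} \tag{16}
$$

Using also (4) and (6),

$$
|\partial_y^jg|+|\partial_y^j\bar U|\lesssim L_x^{-1}e^{-|y|/2},\qquad p=\frac M{12}+O\big(L_x^{-1}+e^{-\gamma L}\big). \tag{17}
$$

In particular, $p\ge\kappa$.

Let $\beta$ minimize $\|\bar u(\cdot+\beta)-\bar U\|$, with ties resolved by any fixed rule depending only on $\bar u$. We define

$$
V:=1+\frac{I_2[u]-I_2[U]+\langle g,n\rangle}{p},\qquad n:=\bar u(\cdot+\beta)-\bar U . \tag{18}
$$

Because $\bar u=i_1/2L_x$, the quantities $\beta$, $n$ and $V$ are constant in time, and $V$ depends only on $i_1$ and $I_2$. Put $d=b-\beta$, and let $|d|$ denote its distance from $2L_y\mathbb Z$.

**Lemma 3.** *At all times,*

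$$
\min(1,|d|)\lesssim\varepsilon\sqrt{L_x},\qquad \langle w,U+g\rangle=p(V-1)+O(\varepsilon^2). \tag{19}
$$

*Proof.* Let $f=\int U\,dx$ and $\Gamma(d)=\|f(\cdot+d)-f\|_{L^2(dy)}$. We have $|f|\lesssim e^{-|y|/2}$ and $\int f\,dy=M_D\ge M/2$. Hence there is a fixed $d_0\ge1$ such that $\Gamma(d)\ge\kappa$ for $d_0\le|d|\le L_y$. For $0<|d|<d_0$, choose an integer $k$ with $d_0\le k|d|\le2d_0$ and use $\Gamma(kd)\le k\Gamma(d)$. This shows that

$$
\Gamma(d)\gtrsim\min(1,|d|),\qquad\text{and therefore}\qquad p_\perp:=\frac12\int f'(y)^2\,dy\gtrsim1 . \tag{20}
$$

Now $\bar w=\bar u(\cdot+b)-\bar U$, so the choice of $\beta$ gives $\|n\|\le\|\bar w\|\lesssim\varepsilon$. Moreover,

$$
\bar w=n(\cdot+d)+\big[\bar U(\cdot+d)-\bar U\big].
$$

The bracket has norm $\Gamma(d)/\sqrt{2L_x}$, and the first claim follows from (20).

The same decomposition gives

$$
\langle w,g\rangle-\langle n,g\rangle=\langle n,g(\cdot-d)-g\rangle+\langle\bar U(\cdot+d)-\bar U,g\rangle .
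$$

By (17), the first term is $O\big(\varepsilon L_x^{-1/2}\min(1,|d|)\big)=O(\varepsilon^2)$. The second is an even function of $d$ vanishing at $d=0$, and both it and its second derivative are $O(L_x^{-1})$. It is therefore $O\big(L_x^{-1}\min(1,|d|)^2\big)=O(\varepsilon^2)$. Finally, $\langle w,U\rangle=I_2[u]-I_2[U]-\frac12\|w\|^2$. ∎

For any smooth periodic weight $\Psi(t,x,y)$, Eq. (10) yields

$$
\frac d{dt}\langle w,\Psi\rangle=-\langle w,\mathcal L\Psi_x\rangle+\langle G,\Psi\rangle+\langle w,\Psi_t-\dot b\Psi_y\rangle+\langle6w^2-(\dot a-1)w,\Psi_x\rangle . \tag{21}
$$

For every weight used below, $\Psi_x$ is uniformly bounded in $L^2\cap L^\infty$, so the last term is $O(\varepsilon^2)$. Parity in $y$ gives $\langle G,\psi\rangle=-p(\dot a-1)$. Writing $\Psi=\psi+E$ and using (15) and (19), we find

$$
p(\dot a-V)+\frac d{dt}\langle w,\Psi\rangle=-\langle w,\mathcal LE_x\rangle+\langle G,E\rangle+\langle w,\Psi_t-\dot b\Psi_y\rangle+O(\varepsilon^2). \tag{22}
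$$

For $E=0$ the right-hand side is already quadratic in $\varepsilon$. However, $\psi$ extends over the whole length of the domain, so the direct bound on $\dot b\langle w,\psi_y\rangle$ is only $O(\varepsilon^2\sqrt{L_x})$. To remove this loss, we let the near part of the weight follow the transverse motion of the pulse and attach the far part to the fixed ordinate $\beta$. The error at the junction is controlled by the following estimate, proved in Appendix B.

**Lemma 4.** *For $0\le\xi\le L_x-1$, let $N_\xi(t)$ be the $L^2$ norm of $w(t)$ on the strip $\xi\le x\le\xi+1$. Then*

$$
\int_0^TN_\xi\,dt\lesssim\varepsilon\big(\sqrt T+TL_x^{-1/2}+Te^{-\xi/8}\big). \tag{23}
$$

### C. Modified Conservation Law for the Center of Mass

Let $\eta_R(x)$ be a smooth cutoff, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$, with derivatives bounded independently of $R$. For $R=\lceil\sqrt{L_x}\,\rceil$ we define

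$$
X[u]:=a+\frac1p\iint w\,\Big[\eta_R\,\psi(x,y)+(1-\eta_R)\,\psi(x,y+d)\Big]\,dx\,dy . \tag{24}
$$

This is a function of the present state, with values in $\mathbb R/2L_x\mathbb Z$. It is *covariant*: translating $u$ by $x_0$ in the $x$-direction adds $x_0$ to $X$. Along a solution we use its continuous real lift.

**Theorem 1.** *Under (7), the quantity $J(t):=X[u(t)]-Vt$ satisfies*

$$
|J(t)-J(0)|\le C\varepsilon^2\big(t+\sqrt{L_xt}\,\big). \tag{25}
$$

*Moreover, $|X[u(t)]-a(t)|\le C\varepsilon\sqrt{L_x}$ at all times.*

*Proof.* We treat two weights together, since the second is needed in Sec. IV. Let $1\le\ell\le L_x$, $R=\lceil\sqrt\ell\,\rceil$, $\eta=\eta_R$ and $E=(1-\eta)h$, in either of the following cases.

* (i) $\ell=L_x$, $\;h=\psi(x,y+d)-\psi(x,y)$, $\;\delta=\min(1,\varepsilon\sqrt{L_x})$.
* (ii) $\ell$ arbitrary, $\;h=-\psi$, $\;\delta=1$.

In both cases, after taking $L^2$ or $L^\infty$ norms in $y$, the function $h$ obeys the bounds (16) with an extra factor $\delta$. In case (i) this follows from Lemma 3.

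We have $E_x=(1-\eta)h_x-\eta'h$. The first term, together with the part of the second in $x<0$, has $H^2$ norm

$$
\lesssim\delta\big(e^{-R/2}+L_x^{-1/2}+R/L_x\big)\lesssim\delta\ell^{-1/2}.
$$

The remaining part is supported in $R\le x\le R+1$ and has $H^2$ norm $O(\delta)$. Since $\mathcal L$ is a differential operator,

$$
|\langle w,\mathcal LE_x\rangle|\lesssim\delta\big(\varepsilon\ell^{-1/2}+N_R\big).
$$

Localization of $U$ gives $|\langle G,E\rangle|\lesssim\varepsilon\delta e^{-R/2}$.

Because $\dot d=\dot b$, both cases satisfy $\Psi_t-\dot b\Psi_y=-\dot b\,\eta\psi_y$. By (16), the $L^2$ norm of $\eta\psi_y$ on $x<0$ is $O(1+R^{3/2}/L_x)=O(1)$. Its norm on each unit strip in $x>0$ is also $O(1)$. Equation (22) therefore gives

$$
\Big|p(\dot a-V)+\frac d{dt}\langle w,\Psi\rangle\Big|\lesssim\varepsilon^2+\delta\big(\varepsilon\ell^{-1/2}+N_R\big)+\varepsilon\sum_{k=0}^RN_k . \tag{26}
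$$

By Lemma 4,

$$
\int_0^TN_R\,dt\lesssim\varepsilon\big(\sqrt T+T\ell^{-1/2}\big),\qquad \sum_{k=0}^R\int_0^TN_k\,dt\lesssim\varepsilon\big(\sqrt{\ell T}+T\big).
$$

Consequently,

$$
\Big|\Big[p(a-Vt)+\langle w,\Psi\rangle\Big]_{t=0}^{t=T}\Big|\lesssim\varepsilon^2\big(T+\sqrt{\ell T}\big)+\delta\varepsilon\big(\sqrt T+T\ell^{-1/2}\big). \tag{27}
$$

In case (i) the expression in brackets is $pJ$, and $\delta\le\varepsilon\sqrt{L_x}$ gives (25). The last assertion follows from $\|\Psi\|\lesssim\sqrt{L_x}$. ∎

## IV. Analysis of Pulse Motion Using Conserved Quantities

### A. Coordinate of the Pulse

The modified law controls the trajectory of the pulse both before and after the radiation has circled the domain.

**Theorem 2.** *Under (7),*

$$
|a(t)-a(0)-Vt|+|b(t)-b(0)|\le C\Big(\varepsilon\sqrt{\min(t,L_x)}+\varepsilon^2t\Big). \tag{28}
$$

*Proof.* For $t\le1$, use (9) and $|V-1|\lesssim\varepsilon$. For $t\ge L_x$, the bound on $a$ follows from Theorem 1. For $1\le t\le L_x$, it follows from (27) in case (ii) with $\ell=T=t$, since then $\|\Psi\|\lesssim\sqrt R\lesssim\sqrt t$.

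To bound $b$ for $1\le t\le L_x$, keep $R=\lceil\sqrt t\,\rceil$ and apply (21) to

$$
\Psi=\eta_R\int_{-L_x}^xU_y\,dx',
$$

a weight of the type used in Ref. [12]. Since $\mathcal LU_y=0$, we have $|\langle w,\mathcal L\Psi_x\rangle|\lesssim\varepsilon e^{-R/2}+N_R$. Parity gives $\langle U_x,\Psi\rangle=0$, and integration in $x$ gives $\langle U_y,\Psi\rangle=p_\perp+O(e^{-R/2})$. The term $\dot b\langle w,\Psi_y\rangle$ is estimated as before. Hence $|p_\perp\dot b-\frac d{dt}\langle w,\Psi\rangle|$ is bounded by the right-hand side of (26) with $\delta=1$ and $\ell=t$. Integrating and using (20), we obtain $|b(t)-b(0)|\lesssim\varepsilon\sqrt t+\varepsilon^2t$. The same argument applies from any initial time.

Now let $t>L_x$. If $\varepsilon\sqrt{L_x}$ is below a small fixed constant, Lemma 3 and the continuity of $b$ give $|b(t)-b(0)|\lesssim\varepsilon\sqrt{L_x}$. Otherwise, divide $[0,t]$ into at most $2t/L_x$ intervals of length at most $L_x$. Each contributes $O(\varepsilon\sqrt{L_x}+\varepsilon^2L_x)=O(\varepsilon^2L_x)$, for a total of $O(\varepsilon^2t)$. ∎

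The position is thus predicted to within a small fraction of the pulse width up to times of order $\varepsilon^{-2}$, on every large domain. By (13), the law (11) can lose this accuracy by a time of order $(\varepsilon\sqrt{|D|})^{-1}$.

### B. Velocity of the Pulse

Equations (6), (17) and (18), together with $\|g\|\lesssim L_x^{-1/2}$, give

$$
V=\frac{12I_2}{M}+O\big(\varepsilon L_x^{-1/2}+e^{-\gamma L}\big). \tag{29}
$$

The main change from (11) is therefore simple: the total mass $I_1$ is replaced by the universal pulse mass $M$. For $t\le L_x$ one may use $12I_2/M$ in (28), at the cost of an additional $O(e^{-\gamma L}t)$. At later times the full expression (18) accounts for the returning radiation.

For the solution (12) we have $\beta=0$ and $n=s$. Pairing (15) with the constant $1$ gives $\langle U+g,1\rangle=12p$. Hence

$$
V=1+12s+\frac{\varepsilon^2}{2p}.
$$

The first-order error (13) is replaced by exactly $\varepsilon^2/2p$.

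The improvement also matters for localized perturbations. For $u(0)=(1+s)U$, we find

$$
\frac{12I_2}{I_1}=1+s,\qquad V=1+\frac{\|U\|^2+\langle g,U\rangle}{p}\,s+O(s^2),
$$

and the coefficient of $s$ in $V$ tends to $2$ as $L\to\infty$. By Theorem 2, the flux-corrected centroid captures only about half of the change in the mean speed of this pulse.

### C. Optimality

One might hope to do better by including the energy, or by using the line density differently. The following pairs of solutions, constructed in Appendix C, show that this cannot improve (28).

**Theorem 3.** *There are positive constants $s_0,K,T_0$ such that the following holds for $L\ge L_0$.*

*(a) For each $0<s\le s_0$, Eq. (1) has two smooth traveling waves $W_\pm\big(x-(1\pm s)t,\,y\big)$ with the same $i_1(y)$, $I_2$ and $I_3$. Each lies within $C\big(L_x^{-1/2}+s\sqrt{L_x}\big)$ of a translate of $U$ in $H^1$.*

*(b) Let $T_0\le T\le L_x/K^2$. For all sufficiently small $\varepsilon$, depending on $T$ and $D$, there are two solutions on $[0,T]$ that satisfy (7) and have the same $i_1(y)$, $I_2$ and $I_3$, but whose displacements $a(T)-a(0)$ differ by at least $\kappa\varepsilon\sqrt T$.*

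**Corollary.** *Let $F$ be any real function of $(i_1,I_2,I_3)$, possibly depending on $D$.*

1. *If $V$ is replaced by $F$ in (28), neither term on the right can be replaced by one of smaller order, uniformly in $D$.*
2. *For $L$ large, there is no covariant function $\mathcal X[u]\in\mathbb R/2L_x\mathbb Z$ such that $\mathcal X[u(t)]-Ft$ is constant along every solution satisfying (7).*

*Proof.* The function $F$ has the same value on both members of each pair. In (a), take $s=1/L_x$, so that (7) holds with $\varepsilon=CL_x^{-1/2}$. One of the two waves then satisfies

$$
|a(t)-a(0)-Ft|\ge st=C^{-2}\varepsilon^2t\qquad\text{for all }t,
$$

while the first term in (28) stays bounded. In (b), one solution has an error of at least $\frac12\kappa\varepsilon\sqrt T$, while $\varepsilon^2T$ is negligible as $\varepsilon\to0$. The choice $T=L_x/K^2$ shows that the saturated size $\varepsilon\sqrt{L_x}$ also occurs.

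For the second statement, covariance forces $\mathcal X$ to advance at the rates $1\pm s$ on the waves in (a). These rates cannot both equal $F$. ∎

Unlike the Noether obstruction of Ref. [5], the second statement assumes neither locality of $\mathcal X$ nor any relation to the Galilean boost. It does not require continuity of $\mathcal X$ or $F$.

## V. Summary

We have constructed a center of mass for a perturbed ZK pulse on a periodic domain. It depends only on the present state and moves with the velocity (18) up to second order in the perturbation. The resulting bound (28) replaces the first-order secular error of the flux-corrected centroid by a second-order one, with a constant independent of the domain. Solutions with equal invariants and different motions show that this bound is optimal and that the law cannot be made exact.

The results concern a single pulse of the continuous equation on a sufficiently large domain. We have not evaluated the constants or included discretization errors. For our velocity $V$, the term $\varepsilon^2t$ is attained on every such domain. For an arbitrary function $F$ of the invariants, its optimality is proved uniformly in the domain, using $L_x$ of order $\varepsilon^{-2}$. We have not proved the corresponding statement for one fixed domain as $\varepsilon\to0$.

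## Appendix A: The Periodic Pulse and Its Stability

The Sobolev constants of $D$ used below are uniform for $L\ge1$.

*Proof of Lemma 1.* Let $\theta$ be a smooth radial cutoff on the scale $L$, equal to $1$ for $|\mathbf r|\le L/2$ and to $0$ for $|\mathbf r|\ge3L/4$. Put $U^0=\theta U_\infty$ and $\mathcal L^0=1-\nabla^2-12U^0$. Choose smooth radial functions with $\theta_1^2+\theta_2^2=1$, with $\theta_1=1$ for $|\mathbf r|\le L/4$ and $\theta_1=0$ for $|\mathbf r|\ge L/2$, and with first and second derivatives $O(1/L)$.

On the support of $\theta_1$ we have $\mathcal L^0=\mathcal L_\infty$. On that of $\theta_2$ we have $\mathcal L^0=1-\nabla^2+O(e^{-L/4})$. For even $f$, therefore,

$$
\|f\|_{H^2}\lesssim\sum_j\|\theta_jf\|_{H^2}\lesssim\sum_j\|\mathcal L^0(\theta_jf)\|\lesssim\|\mathcal L^0f\|+L^{-1}\|f\|_{H^1}.
$$

For large $L$ the last term is absorbed. Since $\mathcal L^0$ is self-adjoint, it is uniformly invertible on even functions.

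The residual $\rho=(1-\nabla^2)U^0-6(U^0)^2$ is $O(e^{-\gamma L})$ in $L^2$. The contraction $f\mapsto(\mathcal L^0)^{-1}(6f^2-\rho)$ thus produces an even solution $U=U^0+f$ with $\|f\|_{H^2}\lesssim e^{-\gamma L}$. Invertibility passes to $\mathcal L$. Since $\mathcal L(\theta Z_\infty)=-U+O(e^{-\gamma L})$ in $L^2$, the first estimate in (6) follows.

For coercivity, use the identity

$$
\langle\mathcal L^0f,f\rangle=\sum_j\langle\mathcal L^0\theta_jf,\theta_jf\rangle-\sum_j\|f\nabla\theta_j\|^2 .
$$

Apply (3) to $\theta_1f$, and bound the term with $\theta_2f$ below by $\frac12\|\theta_2f\|_{H^1}^2$. The last sum is $O(L^{-2})\|f\|^2$. Replacing $\mathcal L^0$, $\theta_1U_\infty$ and $\theta_1\nabla U_\infty$ by $\mathcal L$, $U$ and $\nabla U$ costs $O(e^{-\gamma L})\|f\|^2$. This proves (3) on $D$.

For localization, set

$$
\omega=e^{-(L_x+L_y)/2}\cosh\frac{L_x-|x|}2\cosh\frac{L_y-|y|}2,\qquad \|f\|_\omega=\sup\frac{|f|}\omega .
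$$

The weight $\omega$ is comparable to $e^{-(|x|+|y|)/2}$, and $(1-\nabla^2)\omega\ge\omega/2$ as a periodic distribution. The maximum principle gives $\|(1-\nabla^2)^{-1}f\|_\omega\le2\|f\|_\omega$. Outside a fixed disk, $12|U|\le1/4$. Hence a solution of $(1-\nabla^2)f=kUf+h$ with $k\in\{6,12\}$ satisfies

$$
\|f\|_\omega\le\tfrac12\|f\|_\omega+C\|f\|_{L^\infty}+2\|h\|_\omega .
$$

With $k=6$ and $h=0$ this gives $\|U\|_\omega\lesssim1$. With $k=12$ and the $H^2$ bound, it shows that $\mathcal L^{-1}$ is uniformly bounded in $\|\cdot\|_\omega$ on even functions.

Since $\|U\bar f\|_\omega\lesssim L_x^{-1}\|f\|_\omega$, a Neumann series solves $Z=-\mathcal L^{-1}(U+12U\bar Z)$ and gives the second estimate in (6). Interior elliptic estimates on unit disks give the decay of all derivatives of $U$ and $Z$. ∎

*Proof of Lemma 2.* At $u=U$, the Jacobian of the conditions in (8) with respect to $(a,b)$ is $\mathrm{diag}(\|U_x\|^2,\|U_y\|^2)$, which is uniformly invertible. The implicit function theorem gives (8) in an $H^1$ neighborhood of fixed radius of the translates of $U$, with $\|w\|_{H^1}$ comparable to the distance from them. The position is unique modulo the periods, because two translates of $U$ are close only when their centers are close.

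For $\mathcal S=I_3+I_2$, Eq. (5) gives

$$
\mathcal S[u]-\mathcal S[U]=\frac12\langle\mathcal Lw,w\rangle-2\iint w^3,\qquad I_2[u]-I_2[U]=\langle w,U\rangle+\frac12\|w\|^2 .
$$

The left-hand sides are conserved, and are $O(\varepsilon^2)$ and $O(\varepsilon)$ respectively. Coercivity then gives $\|w\|_{H^1}^2\lesssim\varepsilon^2+\|w\|_{H^1}^3$ in this neighborhood. By continuity in time, the solution stays there and $\|w\|_{H^1}\lesssim\varepsilon$.

Finally, pair (10) with $U_x$ and $U_y$ and move all derivatives onto $U$. This gives a linear system for $(\dot a-1,\dot b)$ with matrix $\mathrm{diag}(\|U_x\|^2,\|U_y\|^2)+O(\varepsilon)$ and right-hand side $O(\varepsilon)$. ∎

## Appendix B: Radiation Ahead of the Pulse

We prove Lemma 4, allowing the strip to move for later use. Let $\xi(t)\in[0,L_x]$ with $-\frac14\le\dot\xi\le0$, and put

$$
\zeta(x)=\sum_{k\in\mathbb Z}\operatorname{sech}\frac{x-\xi-2kL_x}{4},\qquad \chi(x)=\int_0^x\Big(\zeta(x')-\frac{2\pi}{L_x}\Big)dx' . \tag{B1}
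$$

The integral of $\zeta$ over a period is $4\pi$, so $\chi$ is periodic and uniformly bounded. We have $|\zeta_x|\le\zeta/4$, $|\zeta_{xx}|\le\zeta/16$ and $\zeta(0)\lesssim e^{-\xi/4}$. It follows that

$$
|\chi|+|\chi_x|\lesssim\big(e^{-\xi/4}+L_x^{-1}\big)e^{|x|/4},\qquad \chi_t=-\dot\xi\,\big(\zeta-\zeta(0)\big)\le\frac\zeta4 . \tag{B2}
$$

Multiplying (10) by $2\chi w$ and integrating by parts gives

$$
\begin{aligned}
\frac d{dt}\iint\chi w^2={}&-\iint\chi_x\big(3w_x^2+w_y^2+\dot a\,w^2-8w^3\big)+\iint(\zeta_{xx}+\chi_t)\,w^2\\
&+12\iint(\chi_xU-\chi U_x)\,w^2+2\langle\chi w,G\rangle .
\end{aligned}
$$

By (9), (B2) and localization, the second line is $O\big(\varepsilon^2(e^{-\xi/4}+L_x^{-1})\big)$. The constant part of $\chi_x=\zeta-2\pi/L_x$ contributes $O(\varepsilon^2/L_x)$ to the first line. The remaining cubic term satisfies

$$
\iint\zeta|w|^3\le\|w\|\,\|\sqrt\zeta\,w\|_{L^4}^2\lesssim\varepsilon\iint\zeta\big(|\nabla w|^2+w^2\big).
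$$

Since $\dot a=1+O(\varepsilon)$ and $\zeta_{xx}+\chi_t\le5\zeta/16$, we conclude for small $\varepsilon_0$ that

$$
\frac d{dt}\iint\chi w^2+\frac12\iint\zeta w^2\le C\varepsilon^2\big(e^{-\xi/4}+L_x^{-1}\big). \tag{B3}
$$

For constant $\xi$, integration gives $\int_0^TN_\xi^2\,dt\lesssim\varepsilon^2(1+T/L_x+Te^{-\xi/4})$. The Cauchy–Schwarz inequality in time yields (23). ∎

## Appendix C: Solutions with Equal Invariants

### 1. Two Traveling Waves

We prove Theorem 3(a) by placing a pulse at two different ordinates in the same weak background $m(y)$.

For a small, continuous, even function $q(y)$, consider

$$
\mathcal N(v,q):=(1+q-\nabla^2)v-6v^2+6\overline{v^2}=0 \tag{C1}
$$

for even $v\in H^2(D)$. The map $\mathcal N:H^2\times C^0\to L^2$ is polynomial, with bounds independent of $D$. Moreover,

$$
\|\mathcal N(U,0)\|\lesssim L_x^{-1/2},\qquad \partial_v\mathcal N(U,0)f=\mathcal Lf+12\overline{Uf},\qquad \|\overline{Uf}\|\lesssim L_x^{-1/2}\|f\| .
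$$

By Lemma 1 and the contraction principle, (C1) has a solution $v[q]$ for $\|q\|_{L^\infty}$ below a fixed constant. It depends smoothly on $q$, with uniformly bounded first and second derivatives, and

$$
\|v[q]-U\|_{H^2}\lesssim L_x^{-1/2}+\|q\|_{L^\infty}. \tag{C2}
$$

It is smooth on $D$ when $q$ is smooth. Averaging (C1) in $x$ gives $(1+q-\partial_y^2)\bar v=0$, so $\bar v=0$.

With $v=v[q]$, define

$$
P(q)=I_2[v],\qquad S(q)=I_3[v]+\frac12\iint(1+q)v^2 .
$$

By (C1), $v$ is a critical point of the last expression among functions of zero $x$-average. Hence $S'(q)\mu=\frac12\iint\mu v^2$. Differentiating (C1) also gives

$$
P'(0)\mu=-\langle\mathcal L^{-1}U,\mu U\rangle+O\big(L_x^{-1/2}\|\mu\|_{L^\infty}\big).
$$

Fix an even $\nu\in C_c^\infty(\mathbb R)$, and let $\mu$ be the $2L_y$-periodization of $\nu(y)-\nu(y-L_y)$. Then $\mu$ is even and $\mu(y+L_y)=-\mu(y)$. Put $B(y)=\int U_\infty^2\,dx$. As $L\to\infty$, Eqs. (6) and (C2) give

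$$
S'(0)\mu\to\frac12\int\nu B\,dy,\qquad P'(0)\mu\to\iint\nu\,U_\infty Z_\infty=\frac14\int\nu\,(3B+yB')\,dy . \tag{C3}
$$

The functions $B$ and $yB'$ are linearly independent. Indeed, $yB'=\lambda B$ forces $\lambda=0$ at $y=0$, and $B$ is not constant. We can therefore fix $\nu_1,\nu_2$ for which the $2\times2$ matrix of limits in (C3) is invertible. Let $\mu_1,\mu_2$ be the corresponding periodic functions.

For small $(s,\sigma_1,\sigma_2)$, set $12m=\sigma_1\mu_1+\sigma_2\mu_2$ and $q=s-12m$, and define

$$
W_\pm=m+v_\pm,\qquad v_+=v[q],\qquad v_-(x,y)=v[-q](x,y+L_y).
$$

Because $m(y+L_y)=-m(y)$, Eq. (C1) becomes

$$
(1\pm s-12m-\nabla^2)v_\pm=6v_\pm^2-6\overline{v_\pm^2}.
$$

Thus $-(1\pm s)W_\pm+6W_\pm^2+\nabla^2W_\pm$ is independent of $x$, so $W_\pm$ is a traveling wave of speed $1\pm s$. Since $\bar v_\pm=0$, both waves have $i_1=2L_xm$, and

$$
I_2[W_\pm]=I_2[m]+P(\pm q),\qquad I_3[W_\pm]=I_3[m]+S(\pm q)-(1\pm s)P(\pm q).
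$$

Their momenta and energies agree precisely when

$$
H(s,\sigma):=\Big(P(q)-P(-q),\;\;S(q)-S(-q)-s\big[P(q)+P(-q)\big]\Big)=0 .
$$

We have $H(0,0)=0$ and $\partial_{\sigma_j}H(0,0)=-2\big(P'(0)\mu_j,\,S'(0)\mu_j\big)$. This matrix is uniformly invertible for large $L$, and $H$ is uniformly $C^2$ near the origin. The implicit function theorem gives a solution $\sigma(s)=O(s)$ for $|s|\le s_0$, with $s_0$ independent of $D$. The distance estimate follows from (C2) and $\|m\|_{H^1(D)}\lesssim s\sqrt{L_x}$. ∎

### 2. Two Mirror-Image Perturbations

We prove Theorem 3(b) by placing a long, low hump either ahead of the pulse or behind it. Implied constants here are independent of $K\ge4$, and $T_0$ is taken large in terms of $K$.

Let $\Phi(y)=\int Z\,dx$. By (6) and localization, $\Phi$ converges in $L^2$, as $L\to\infty$, to

$$
\int Z_\infty\,dx=\frac12\,\partial_y\Big(y\int U_\infty\,dx\Big)\not\equiv0 .
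$$

Hence $\int\Phi^2dy\gtrsim1$. Fix a nonzero function $0\le h\in C_c^\infty\big((\frac1{16},\frac18)\big)$, small enough that

$$
f_\pm=\varepsilon T^{-1/2}h(\pm x/T)\,\Phi(y)
$$

have $H^1$ norm at most $\varepsilon$.

The data $U+f_\pm$ are mirror images in $x$, so they have the same invariants and the same $V$. For small $\varepsilon$, the solutions exist on $[0,T]$ by the standard $H^3$ energy estimate about the smooth solution $U(x-t,y)$. They are even in $y$, so $b\equiv0$. Since $\langle f_\pm,U_x\rangle=O(\varepsilon e^{-T/32})$, we have

$$
|a(0)|+\|w_\pm(0)-f_\pm\|\lesssim\varepsilon e^{-T/32}. \tag{C4}
$$

Use (22) with $\Psi=\eta_1\big(x/(KT)\big)\psi$. By (16), $\|E_x\|_{H^2}\lesssim(KT)^{-1/2}$ and $|\langle G,E\rangle|\lesssim\varepsilon e^{-KT/2}$. Each solution therefore satisfies

$$
p\big(a(T)-a(0)-VT\big)=\langle w(0),\Psi\rangle-\langle w(T),\Psi\rangle+O\big(\varepsilon\sqrt{T/K}+\varepsilon^2T\big). \tag{C5}
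$$

Up to an error $O\big((e^{-T/32}+K^{-2})e^{-|y|/2}\big)$, the weight $\Psi$ equals $\Phi$ on the support of $f_+$ and vanishes on that of $f_-$. Together with (C4) and $\|\Psi\|\lesssim\sqrt{KT}$, this gives

$$
\langle w_+(0)-w_-(0),\Psi\rangle=\varepsilon\sqrt T\Big(\int h\,dx\int\Phi^2dy+O(K^{-1/2})\Big). \tag{C6}
$$

To estimate the terms at time $T$, apply (B3) with $\xi(t)=\sqrt T+(T-t)/4$. At $t=0$ we have $|\chi|\lesssim e^{-T/32}+K^{-2}$ for $|x|\le T/8$. Also $\int_0^Te^{-\xi/4}dt\lesssim e^{-\sqrt T/4}$ and $T/L_x\le K^{-2}$. Using (C4), we obtain for both solutions

$$
\iint\chi(T)\,w(T)^2\le C\varepsilon^2K^{-2}.
$$

At $t=T$ we have $\xi=\sqrt T$, and (B1) gives three lower bounds:

* $\chi\ge-Ce^{-\sqrt T/4}$ on $[-L_x,0]$;
* $\chi\ge-4\pi\sqrt T/L_x$ on $[0,2\sqrt T]$;
* $\chi\ge\pi$ on $[2\sqrt T,L_x]$, because $\int_0^{2\sqrt T}\zeta\,dx\ge3\pi$.

The first two bounds are at least $-CK^{-2}$. Hence the $L^2$ norm of $w(T)$ on $x>2\sqrt T$ is $O(\varepsilon/K)$. On $x<2\sqrt T$, Eq. (16) bounds the $L^2$ norm of $\Psi$ by

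$$
C\big(T^{1/4}+(KT)^{3/2}/L_x\big)\lesssim\sqrt{T/K}.
$$

Combining the two regions gives $|\langle w(T),\Psi\rangle|\lesssim\varepsilon\sqrt{T/K}$.

By (C5) and (C6), the two displacements differ by

$$
\frac{\varepsilon\sqrt T}{p}\Big(\int h\,dx\int\Phi^2dy+O\big(K^{-1/2}+\varepsilon\sqrt T\big)\Big).
$$

Choosing $K$ large, then $T_0$ large, and finally $\varepsilon$ small completes the proof. ∎

## References

[1] R. M. Miura, C. S. Gardner, and M. D. Kruskal, Korteweg–de Vries equation and generalizations. II, J. Math. Phys. **9**, 1204 (1968).

[2] V. E. Zakharov and E. A. Kuznetsov, Three-dimensional solitons, Sov. Phys. JETP **39**, 285 (1974).

[3] H. Iwasaki, S. Toh, and T. Kawahara, Cylindrical quasi-solitons of the Zakharov–Kuznetsov equation, Physica D **43**, 293 (1990).

[4] N. Sawado and Y. Shimazaki, A modified center-of-mass conservation law in finite-domain simulations of the Zakharov–Kuznetsov equation, arXiv:2601.15573 (2026).

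[5] Y. Shimazaki, Symmetry, boundary conditions, and the Noether correspondence of the Zakharov–Kuznetsov equation, arXiv:2611.26632 (2026).

[6] A. de Bouard, Stability and instability of some nonlinear dispersive solitary waves in higher dimension, Proc. Roy. Soc. Edinburgh A **126**, 89 (1996).

[7] R. Côte, C. Muñoz, D. Pilod, and G. Simpson, Asymptotic stability of high-dimensional Zakharov–Kuznetsov solitons, Arch. Ration. Mech. Anal. **220**, 639 (2016).

[8] J. de Frutos and J. M. Sanz-Serna, Numer. Math. **75**, 421 (1997); A. Durán and J. M. Sanz-Serna, Nonlinearity **11**, 1547 (1998).

[9] J. L. Bona, P. E. Souganidis, and W. A. Strauss, Stability and instability of solitary waves of Korteweg–de Vries type, Proc. R. Soc. Lond. A **411**, 395 (1987).

[10] R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, Commun. Math. Phys. **164**, 305 (1994).

[11] L. G. Farah, J. Holmer, and S. Roudenko, Instability of solitons – revisited, II: the supercritical Zakharov–Kuznetsov equation, arXiv:1711.03207.

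[12] D. Pilod and F. Valet, Dynamics of the collision of two nearly equal solitary waves for the Zakharov–Kuznetsov equation, arXiv:2403.02262.

[13] T. Kato, On the Cauchy problem for the (generalized) Korteweg–de Vries equation, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[14] Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. **157**, 219 (2001).

[15] M. I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, SIAM J. Math. Anal. **16**, 472 (1985).

[16] M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, Arch. Ration. Mech. Anal. **105**, 243 (1989).
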